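\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{On Mohar's edge colouring question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2006, Mohar asked whether all $(\Delta+1)$-edge-colourings of a graph of maximum degree $\Delta$ are connected by Kempe changes. This is known when $\Delta$ colours suffice, and it fails for $K_5$. We prove it for every triangle-free graph. In particular, any two optimal edge colourings of a triangle-free graph of class~2 are Kempe-equivalent.
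\end{abstract}

\section{Introduction}\label{sec:intro}

By Vizing's theorem~\cite{vizing64}, the chromatic index $\chi'(G)$ of a simple graph $G$ equals either its maximum degree $\Delta(G)$ or $\Delta(G)+1$. The graph is of \emph{class~1} in the first case and of \emph{class~2} in the second. Unless stated otherwise, our graphs are finite and simple, and our colourings are proper edge colourings.

Given a pair $P$ of colours, a \emph{$P$-chain} is a component of the subgraph formed by the edges with a colour in $P$. It is a path or an even cycle. \emph{Swapping} the two colours on a chain is a \emph{Kempe change}. Two $q$-edge-colourings are \emph{Kempe-equivalent} if they are joined by a sequence of Kempe changes that only use colours in $\{1,\ldots,q\}$.

In 1965, Vizing~\cite{vizing65} asked whether Kempe changes lead from every colouring to an optimal one. Mohar~\cite{mohar} showed that all $(\chi'(G)+2)$-edge-colourings are Kempe-equivalent. With $\chi'(G)+1$ colours, the same conclusion was obtained for bipartite graphs by Asratian~\cite{asratian}, for $\Delta(G)\leq 3$ by McDonald, Mohar and Scheide~\cite{mms}, for $\Delta(G)=4$ by Asratian and Casselgren~\cite{ac}, and for triangle-free graphs by Bonamy, Defrain, Klimo\v{s}ov\'a, Lagoutte and Narboni~\cite{bdkln}. Narboni then treated all simple graphs.

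\begin{theorem}[\cite{narboni}]\label{th:narboni}
For every simple graph $G$, all $(\chi'(G)+1)$-edge-colourings of $G$ are Kempe-equivalent.
\end{theorem}

Theorem~\ref{th:narboni} requires a colour to spare. For a graph of class~2, it says nothing about the colourings provided by Vizing's theorem, since those are optimal. Mohar had raised a question that covers them too (see also~\cite{mms}).

\begin{question}[\cite{mohar}]\label{qu:mohar}
Are all $(\Delta(G)+1)$-edge-colourings of a graph $G$ Kempe-equivalent?
\end{question}

McDonald, Mohar and Scheide~\cite{mms} proved that the answer is positive when $\Delta(G)\leq 3$. They also showed that it is negative for $K_5$, and more generally for $K_{2p-1}$ when $p$ is an odd prime. We know of no general positive result for graphs of class~2 and larger degree. We show that there is no counterexample without a triangle, whatever the degree.

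\begin{theorem}\label{th:main}
For every triangle-free graph $G$ and every integer $q\geq\Delta(G)+1$, all $q$-edge-colourings of $G$ are Kempe-equivalent.
\end{theorem}

Theorem~\ref{th:main} contains the main theorem of~\cite{bdkln}, and our proof relies neither on that result nor on Theorem~\ref{th:narboni}. The new case is that of optimal colourings.

\begin{corollary}\label{cor:main}
For every triangle-free graph $G$ of class~2, all $\chi'(G)$-edge-colourings of $G$ are Kempe-equivalent.
\end{corollary}

The number of colours in Theorem~\ref{th:main} is best possible, as the $p$-edge-colourings of $K_{p,p}$ are not all Kempe-equivalent when $p$ is an odd prime (see~\cite{mms}). The cliques above show that the hypothesis on triangles cannot simply be dropped. We do not settle Question~\ref{qu:mohar} for the remaining graphs, nor Vizing's question for multigraphs.

\subsection*{Sampling implications}

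Markov chains that move by Kempe changes, such as the zero-temperature Wang--Swendsen--Koteck\'y dynamics~\cite{wsk}, are irreducible precisely when all colourings are Kempe-equivalent. For triangle-free graphs, Theorem~\ref{th:narboni} guarantees irreducibility with $\Delta(G)+1$ colours only in class~1, and recognising that class is NP-complete~\cite{koreas}. Theorem~\ref{th:main} removes this proviso.

\subsection*{More about the earlier proofs}

The proofs in~\cite{mohar,ac,bdkln,narboni} share a strategy. They give one colour to a matching that covers all vertices of maximum degree, delete that matching, and repeat with one colour fewer. In class~2 this process cannot be completed, and in a regular graph of odd order it cannot even start.

We instead delete a single edge $e$, and lift a sequence of Kempe changes from $G-e$ to $G$. Lifting was used for small degrees in~\cite{mms}. The difficulty is that the sequence passes through colourings that do not extend to $e$. Vizing's argument repairs each of them, but it offers several repairs. Most of our work goes into showing that they are all Kempe-equivalent.

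\subsection*{General setting of the proof}

Theorem~\ref{th:main} follows from the next statement by induction on the number of edges.

\begin{proposition}\label{prop:lift}
Let $G$ be a triangle-free graph, let $q\geq\Delta(G)+1$, and let $e\in E(G)$. Two $q$-edge-colourings of $G$ are Kempe-equivalent whenever their restrictions to $G-e$ are.
\end{proposition}

From now on, $G$ and $q$ are fixed as in Proposition~\ref{prop:lift}. We attach $q-1-d(v)$ \emph{half-edges} to each vertex $v$. These have a single endpoint and are coloured like edges. Every colouring extends to the half-edges, and so does every chain. Two extensions of the same colouring are Kempe-equivalent, because two colours that appear on no ordinary edge at $v$ can be exchanged at $v$ by a Kempe change. So half-edges have no effect on Kempe-equivalence, in $G$ or in $G-e$. With them, every vertex \emph{misses} exactly one colour in a colouring of $G$. A \emph{class} is a Kempe-equivalence class of colourings of $G$.

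A colouring $\tau$ of $G-vx$ is said to have \emph{gap} $vx$. Each of $v$ and $x$ then misses two colours. If $x$ misses the colour of an edge $vy$, we can move this colour from $vy$ to $vx$, and obtain a colouring with gap $vy$. We call this a \emph{shift} at $v$.

Two colourings of the same graph are \emph{$P$-related} if one is obtained from the other by swapping some $P$-chains. Equivalently, the same edges have a colour in $P$ in both colourings, and the colourings agree on all other edges. We often use the fact that swapping $P$-chains has no effect on the $P'$-chains when $P\cap P'=\emptyset$.

Our goal is to assign a class to every colouring with a gap, in a way that is invariant under Kempe changes. Section~\ref{sec:tools} introduces the possible repairs, Section~\ref{sec:twist} shows that they agree, and Section~\ref{sec:gap} proves the invariance.

\section{Tools around a vertex}\label{sec:tools}

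A \emph{state} at a vertex $v$ is a colouring $\sigma$ of $G-v$. We write $\tau-v$ for the state obtained by restricting a colouring $\tau$. In a state at $v$, every neighbour of $v$ misses two colours. Let $\Gamma(\sigma)$ be the multigraph whose vertices are the $q$ colours, and in which each neighbour $x$ of $v$ is an edge joining the two colours it misses. If $c$ is one of them, then $(x,c)$ is an \emph{end} of \emph{colour} $c$. This is an undirected counterpart of the digraph of fans in~\cite{bdkln}.

For $c\in P$, the end $(x,c)$ \emph{belongs} to the $P$-chain of $\sigma$ that starts at $x$. A chain contains at most two ends, and swapping it moves each of them to the other colour of $P$. If $x$ misses both colours of $P$, we regard $x$ as a chain with no edge that contains both ends of $x$.

Let $\tau$ extend $\sigma$ to $G$. The end $(x,\tau(vx))$ is \emph{used}, and the other end of $x$ is \emph{unused}. Direct each edge of $\Gamma(\sigma)$ from its used end to its unused end. Every colour then has out-degree at most one. The sinks are the colours that are missing at $v$ or lie on its half-edges. Conversely, every orientation with out-degrees at most one comes from an extension. Hence $\sigma$ is \emph{extendable} to $G$ if and only if each component of $\Gamma(\sigma)$ has at most one cycle. When $\tau$ has gap $vx$, we orient $\Gamma(\sigma)-x$ in the same way, and both ends of $x$ are unused.

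The \emph{fan} at $v$ from a colour $c$ is the directed walk that starts at $c$. It either reaches a sink or visits some colour twice. In the second case it is a \emph{lasso}, and the first repeated colour is its \emph{junction}. A \emph{tree colour} of $\sigma$ is a colour that lies in an acyclic component of $\Gamma(\sigma)$. The following facts are standard.

\begin{observation}\label{obs:basic}
Let $\tau$ be a colouring of $G$, or a colouring with a gap at $v$.
\begin{enumerate}[(i)]
\item If the fan at $v$ from $c$ reaches a sink, then we can \emph{rotate} it. That is, we can make $v$ miss $c$ by Kempe changes that each recolour a single edge or half-edge at $v$.
\item The swap of a $P$-chain of $\tau-v$ is induced by a Kempe change of $\tau$ if the chain contains no used end, or if $v$ misses a colour of $P$.
\end{enumerate}
\end{observation}

\begin{proof}
For (i), first make $v$ miss the sink, recolouring a half-edge if needed. Then go through the fan backwards, giving each edge the colour missing at both of its endpoints. For (ii), the chain is either a chain of $\tau$, or becomes one after adding an edge to $v$, where it stops.
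\end{proof}

We now state the lemmas needed later, and prove them in the subsections below. The first one says that fan cycles can be inverted. It was proved under additional hypotheses in~\cite{bdkln}, and for regular graphs of class~1 in~\cite{narboni}.

\begin{lemma}\label{lem:cycle}
Any two extensions to $G$ of the same state are Kempe-equivalent.
\end{lemma}

An extendable state $\sigma$ therefore has a well-defined class $[\sigma]$. Observation~\ref{obs:basic} then yields the following.

\begin{observation}\label{obs:tree}
If $\sigma$ is extendable and $P$ contains a tree colour of $\sigma$, then every state $P$-related to $\sigma$ is extendable and has class $[\sigma]$.
\end{observation}

When both states are extendable, no tree colour is needed.

\begin{lemma}\label{lem:pair}
Any two $P$-related extendable states have the same class.
\end{lemma}

\begin{definition}
A pair $P$ of colours is an \emph{exit} of a state $\sigma$ if some extendable state is $P$-related to $\sigma$. The class of that state is the \emph{class of the exit}, denoted by $[\sigma,P]$.
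\end{definition}

By Lemma~\ref{lem:pair}, this class is well defined. If $\sigma$ is extendable, then every pair is an exit of class $[\sigma]$.

Let $\tau$ have gap $vx$, and let $\sigma=\tau-v$. Then $\sigma$ is extendable if and only if $x$ misses a colour that lies in a tree of $\Gamma(\sigma)-x$. Otherwise we say that $\sigma$ is \emph{blocked}. In that case exactly one component of $\Gamma(\sigma)$ has more than one cycle, and it has one more edge than it has vertices. Repeatedly deleting its leaves yields the \emph{core} of $\sigma$, which has one of the three shapes in Figure~\ref{fig:core}. A \emph{branch colour} is a colour of degree at least three in the core.

The edge $x$ lies in the core, as does the used end of each colour of the core. The two colours missing at $v$ are tree colours from different trees. Conversely, take a blocked state, an edge $y$ of its core, and two colours from different trees. Then the state extends to a colouring with gap $vy$ in which $v$ misses these two colours.

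\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
\draw (0,0) ellipse (1.1 and 0.7);
\draw (-1.1,0)--(1.1,0);
\fill (-1.1,0) circle (3pt) (1.1,0) circle (3pt);
\draw (3.4,0) circle (0.6) (5.8,0) circle (0.6);
\draw (4,0)--(5.2,0);
\fill (4,0) circle (3pt) (5.2,0) circle (3pt);
\draw (8.7,0) circle (0.7) (10.1,0) circle (0.7);
\fill (9.4,0) circle (3pt);
\end{tikzpicture}
\caption{A core is a theta, a dumbbell or a figure-eight. Curves stand for paths of $\Gamma(\sigma)$, and dots for branch colours.}
\label{fig:core}
\end{figure}

\begin{lemma}\label{lem:exits}
Let $\sigma$ be a blocked state.
\begin{enumerate}[(i)]
\item Let $a$ be a branch colour and $t$ a tree colour. Swapping the $\{a,t\}$-chain of any end of colour $a$ in the core yields an extendable state. In particular, $\{a,t\}$ is an exit.
\item Every exit consists of a tree colour and a colour in the component of the core.
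\item Let $t,t'$ be colours from different trees, let $\{c,t'\}$ be an exit, and let $d\notin\{c,t,t'\}$. Then $\{c,t'\}$ is an exit of every state $\{t,d\}$-related to $\sigma$, with the same class. In particular, if $\{t,d\}$ is an exit of $\sigma$, then $[\sigma,\{t,d\}]=[\sigma,\{c,t'\}]$.
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:exits} leaves only one way for the exits of a state to disagree.

\begin{definition}
A blocked state $\sigma$ is \emph{twisted} at a branch colour $a$, with respect to two colours $b,b'$ from different trees, if $[\sigma,\{a,b\}]\neq[\sigma,\{a,b'\}]$.
\end{definition}

Indeed, suppose that $\sigma$ is not twisted at a branch colour $a$. As there are at least two trees, all exits $\{a,t\}$ with $t$ a tree colour have the same class. By Lemma~\ref{lem:exits}(ii) and (iii), every other exit has this class too.

The last lemma compares the two endpoints of a gap.

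\begin{lemma}\label{lem:cross}
Let $\tau$ have gap $vx$.
\begin{enumerate}[(i)]
\item If $\tau-x$ is extendable, then every exit of $\tau-v$ has class $[\tau-x]$.
\item Assume that $\tau-v$ and $\tau-x$ are blocked, that $x$ misses $a$ and $a'$, that $v$ misses $b$, and that $\{a,b\}$ is an exit of $\tau-v$. Then every exit of $\tau-x$ of the form $\{a,b\}$, or $\{a',c\}$ with $c\neq b$, has class $[\tau-v,\{a,b\}]$. There is at least one such exit.
\end{enumerate}
\end{lemma}

\subsection*{Cycles: a proof of Lemma~\ref{lem:cycle}}

We start with a variant of Vizing's argument. In this subsection and the next, a half-edge at $x$ counts as an edge to a private vertex that misses every other colour.

\begin{lemma}\label{lem:steer}
Consider a colouring of $G$ in which $v$ misses $p$, and a neighbour $x$ of $v$. Let $S$ be a set of colours that contains the colour of $vx$ and the colour missing at $x$, but not $p$. After at most one Kempe change, the fan at $x$ from $p$ reaches a vertex that misses a colour of $S\cup\{p\}$. This Kempe change swaps a $\{p,c\}$-chain with $c\notin S$, which starts at a neighbour of $x$ and avoids $v$.
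\end{lemma}

\begin{proof}
If the fan reaches no such vertex, it is a lasso with junction $c\notin S\cup\{p\}$. It consists of a path from $p$ to $c$ and a cycle from $c$ to $c$, whose last edges are two neighbours of $x$ that miss $c$. As $v$ misses $p$, at most one of these neighbours lies on the $\{p,c\}$-chain of $v$. Swap the chain of a neighbour that does not. The two pieces of the fan now start at $p$ and $c$, in some order. Both finish in $\{p,c\}$, and at least one finishes at $p$. So the fan from $p$ returns to $p$.
\end{proof}

We denote by $z_1,\ldots,z_s$ the successive neighbours of $x$ on this fan, where $z_s$ is the first to miss a colour of $S\cup\{p\}$. None of them is $v$. As $G$ is triangle-free, none is adjacent to $v$, and neither is the vertex where the swapped chain starts.

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
By Observation~\ref{obs:basic}(i), two extensions that direct every cycle of $\Gamma(\sigma)$ the same way are Kempe-equivalent. So if the lemma fails, there are inequivalent extensions $\varphi,\psi$ of a state $\sigma$ at $v$ that differ only by the reversal of a cycle $C$. Choose them with $C$ as short as possible. Then $C$ has length at least three, since reversing a cycle of length two is a Kempe change. Let $p$ be the colour missing at $v$.

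A chain of $\sigma$ that contains no used end and no end of $C$ can be swapped in both $\varphi$ and $\psi$, which yields another counterexample with the same cycle. The next two properties are those called saturation in~\cite{bdkln} and tightness in~\cite{narboni}.

\medskip
\noindent(1) \emph{For every colour $c$ of $C$, the two ends of $C$ of colour $c$ belong to the same $\{p,c\}$-chain.}

\smallskip
Otherwise, swap the chain of one of them. By Observation~\ref{obs:basic}(ii), this can be done in both $\varphi$ and $\psi$. The two resulting colourings extend the same state and differ only on the edges of $C$, which now lie in a tree. They are thus Kempe-equivalent, a contradiction.

\medskip
Choose an edge $x$ of $C$, with colours $a$ and $b$, where $\varphi(vx)=b$ and $\psi(vx)=a$. Let $x^+$ and $x^-$ be the other edges of $C$ at $a$ and at $b$, respectively.

\medskip
\noindent(2) \emph{The ends $(x^+,a)$ and $(x^-,b)$ belong to the same $\{a,b\}$-chain.}

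\smallskip
Otherwise, consider the chain of $(x^-,b)$. It is a chain of $\varphi$. In $\psi$, it becomes a chain after adding $x^-v$ and $vx$. Swap these two chains. The resulting colourings differ only by the reversal of the shorter cycle $C-x$, a contradiction.

\medskip
Apply Lemma~\ref{lem:steer} to $\varphi$ with $S=\{a,b\}$. The swapped chain contains no used end and, by (1), no end of $C$. So we can swap it in $\psi$ too. If $z_s$ misses $p$ or $b$, we make it miss $a$ in both colourings by swapping its $\{p,a\}$-chain or its $\{a,b\}$-chain. By (1) and (2), that chain avoids $x$ and $v$, and leaves $C$ and $z_1,\ldots,z_{s-1}$ as they were. Let $R$ be the $\{a,b\}$-chain of $z_s$, which contains no end of $C$.

In $\varphi$, rotate the fan at $x$ from $p$, and recolour $vx$ with $p$. Now $v$ misses $b$, and we rotate the fan at $v$ from $a$, which is $C-x$. In $\psi$, swap $R$, rotate the fan at $x$ from $p$, and recolour $vx$ with $p$. The two resulting colourings differ exactly on $R$ and $xz_s$, which together form an $\{a,b\}$-chain. This is a contradiction.
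\end{proof}

\subsection*{Petals: a proof of Lemma~\ref{lem:pair}}

Consider an extension of a state $\sigma$, and two colours $a,b$. Suppose that the fans from $a$ and from $b$ both return to $\{a,b\}$, and that no other colour is visited twice by them before this. We call these two walks the \emph{petals}. Each has two \emph{extreme} ends, with colours in $\{a,b\}$.

\begin{observation}\label{obs:petals}
A state $\{a,b\}$-related to $\sigma$ is extendable if and only if the four extreme ends do not all have the same colour. Any two extreme ends of different colours, one from each petal, are the used ends of colours $a$ and $b$ in some extension.
\end{observation}

\begin{proof}
If all four have the same colour, the petals are two cycles in one component. Otherwise, direct the petals away from the two chosen ends, and keep the used end of every other edge.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
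Suppose that $\sigma$ and $\sigma'$ are $\{a,b\}$-related extendable states at $v$ with different classes. By Observation~\ref{obs:tree}, neither $a$ nor $b$ is a tree colour. Fix an extension of $\sigma$, in which $v$ misses $p$. Then $p$ is a tree colour of both states. For $c\notin\{a,b\}$, swapping the same $\{p,c\}$-chain in both states therefore yields another counterexample.

Follow the fan from $a$ or from $b$, and suppose that it enters a colour $c$ before returning to $\{a,b\}$. The end through which it enters belongs to the same $\{p,c\}$-chain as the used end of colour $c$. Otherwise, swapping its chain would lead the fan to the sink $p$, and make $a$ or $b$ a tree colour. In particular no colour is entered twice, so there are two petals. We have also shown the following.

\medskip
\noindent(3) \emph{For every inner colour $c$ of a petal, the two ends of the petal of colour $c$ belong to the same $\{p,c\}$-chain.}

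\medskip
Swapping all $\{a,b\}$-chains preserves the class, and so does swapping a chain that contains no extreme end. The same holds for a chain with exactly one extreme end, provided that the states before and after are extendable. Indeed, the other three extreme ends then do not all have the same colour. So by Observation~\ref{obs:petals}, the chain contains no used end in some extension.

Suppose that some chain contains exactly one extreme end. Then there are two or four such chains. If there are four, swapping them one at a time connects the $14$ admissible ways to colour the extreme ends. If there are two, we may assume that the other two extreme ends have the same colours in $\sigma$ and $\sigma'$, by swapping all chains if needed. At most one of the four ways to colour the first two ends is not admissible, and the others are again connected. In both cases $[\sigma]=[\sigma']$, a contradiction.

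So the extreme ends are paired by two chains $Q_1$ and $Q_2$. Up to swaps that preserve the class, $\sigma'$ is obtained from $\sigma$ by swapping either one of them. In particular, each of them has an edge. As both states are extendable, one of the two chains, say $Q_2$, contains ends of different colours. These ends lie on the same petal, for otherwise $Q_1$ contains no used end in some extension. Let $X$ be the other petal, whose extreme ends belong to $Q_1$. We may assume that $\sigma'$ is obtained by swapping $Q_2$. By Observation~\ref{obs:petals}, in each of the two states, $X$ can be directed either way.

Let $x$ be the first edge of $X$. We may assume that its colours are $a$ and $d$, where $d\notin\{a,b\}$ since $Q_1$ has an edge. Apply Lemma~\ref{lem:steer} with $S=\{a,b,d\}$, performing the swap in both states. If $z_s$ misses $p$, swap its $\{p,d\}$-chain in both states. If it misses $b$, swap its $\{a,b\}$-chain, which is neither $Q_1$ nor $Q_2$. By (3), none of these swaps moves an end of a petal, and the last two avoid $x$. So we may assume that $z_s$ misses $a$ or $d$.

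Extend $\sigma$ and $\sigma'$ so that $x$ misses the same colour as $z_s$, and rotate the fan at $x$ from $p$ in both extensions. This leaves $Q_2$ a chain, so the new states are still $\{a,b\}$-related. Now $x$ misses $p$, and the fan along $X$ leads from $a$ or $b$ to the tree colour $p$. This contradicts Observation~\ref{obs:tree}.
\end{proof}

\subsection*{Ways out: a proof of Lemma~\ref{lem:exits}}

We need a slightly more precise form of (i). Let $\tau$ have gap $vx$, and let $x$ miss a colour whose fan at $v$ is a lasso with junction $a$. There are three \emph{junction ends}: the two ends of colour $a$ on the cycle of the lasso, and the end through which the fan first enters $a$. If the fan starts at $a$, the latter is $(x,a)$.

\begin{observation}\label{obs:junction}
Let $t$ lie in a tree of $\Gamma(\tau-v)-x$. Swapping the $\{a,t\}$-chain of any junction end yields an extendable state, whichever other colour $x$ misses.
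\end{observation}

\begin{proof}
The swap moves one or two of the three junction ends. In $\Gamma(\tau-v)-x$, it splits each of $a$ and $t$ in two, and merges each part of $a$ with one part of $t$. The tree of $t$ thus falls into two subtrees, each attached at a single vertex. If the two ends on the cycle are separated, the component of the lasso becomes a tree. If not, they are separated from the third junction end, and the part containing that end becomes a tree. In both cases no component has two cycles, and $x$ has an end in a tree.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exits}]
For (i), any end of colour $a$ in the core is a junction end for a suitable gap at an edge of the core incident with $a$. In a dumbbell, this edge is taken on the path between the two cycles. We conclude by Observation~\ref{obs:junction}.

For (ii), consider the union of the components of $\Gamma(\sigma)$ that meet an exit $P$. Swapping $P$-chains changes neither its vertices nor its number of edges, and leaves the other components alone. So this union contains the core, and has no more edges than vertices. It therefore also contains a tree.

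For (iii), swap $\{c,t'\}$-chains to obtain an extendable state. By (ii), the tree of $t$ is untouched. By Observation~\ref{obs:tree}, further swapping any $\{t,d\}$-chains yields an extendable state of the same class. The two sets of swaps commute, which proves the claim.
\end{proof}

\subsection*{Both sides of a gap: a proof of Lemma~\ref{lem:cross}}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
(i) Since $\tau-x$ is extendable, $v$ misses a colour whose fan at $x$ reaches a sink. Rotate this fan one edge at a time. We obtain colourings $\tau=\tau_0,\ldots,\tau_m$ with gap $vx$, which agree on $G-x$, such that $v$ and $x$ miss a common colour in $\tau_m$. Let $\sigma_i=\tau_i-v$. Then $\sigma_m$ is extendable, with class $[\tau-x]$.

One colour $a'$ is missing at $x$ throughout. As $G$ is triangle-free, no neighbour of $v$ other than $x$ is affected, so the oriented graph $\Gamma'=\Gamma(\sigma_i)-x$ does not depend on $i$. If $a'$ lies in a tree of $\Gamma'$, then every $\sigma_i$ is extendable, and we conclude by Lemma~\ref{lem:pair}.

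Otherwise, the fan at $v$ from $a'$ is a lasso, with junction $a$. Let $t$ lie in a tree of $\Gamma'$, and let $P=\{a,t\}$. By Observation~\ref{obs:junction}, $P$ is an exit of every $\sigma_i$. We claim that $[\sigma_i,P]=[\sigma_{i+1},P]$.

These two states differ on a single edge or half-edge $f$ at $x$. If both colours of $f$ are in $P$, the states are $P$-related and the claim is clear. If exactly one is, then in the corresponding state the $P$-chain through $f$ contains at most two junction ends; choose a junction end that it does not contain. If neither is, choose any junction end. In both cases, the $P$-chain of the chosen end is the same in the two states. Swapping it yields two extendable states that differ only on $f$. They have the same class by Lemma~\ref{lem:pair}, and the claim follows.

Hence $[\sigma_0,\{a,t\}]=[\tau-x]$ for every $t$ in a tree of $\Gamma'$. If $\sigma_0$ is extendable, we are done. If it is blocked, then $a$ is a branch colour at which it is not twisted, and we are done as well.

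\medskip
(ii) As $v$ misses $b$, Observation~\ref{obs:basic}(ii) gives a colouring $\tau'$ with gap $vx$, which is $\{a,b\}$-related to $\tau$, such that $\tau'-v$ is extendable. By (i), every exit of $\tau'-x$ has class $[\tau-v,\{a,b\}]$.

An exit of $\tau-x$ of either stated form is also an exit of $\tau'-x$, with the same class. This is clear for $\{a,b\}$. For $\{a',c\}$ it follows from Lemma~\ref{lem:exits}(iii), as $a$ and $a'$ lie in different trees of $\Gamma(\tau-x)$. Finally, let $c$ be a branch colour of $\tau-x$. Then $\{a,b\}$ is an exit if $c=b$, and $\{a',c\}$ is one otherwise.
\end{proof}

\section{No twist in the tale}\label{sec:twist}

This section shows that all repairs of a blocked state are Kempe-equivalent.

\begin{proposition}\label{prop:notwist}
No state is twisted.
\end{proposition}

The idea is that a twist spreads from a vertex to its neighbours. We show that it can be followed along a fixed chain, and reach a contradiction because the chain has to stop.

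\begin{definition}
A \emph{knot} with colours $(a,d\,;b,b')$ is a triple $(v,x,\tau)$ in which $\tau$ has gap $vx$, the vertex $x$ misses $a$ and $d$, the vertex $v$ misses $b$ and $b'$, and $\tau-v$ is twisted at $a$ with respect to $b,b'$.
\end{definition}

A state twisted at $a$ gives a knot for each edge $x$ of its core incident with $a$. Given a knot $(v,x,\tau)$, let $vy$ be the edge coloured $a$. Shifting this colour to $vx$ yields a knot $(v,y,\tau^*)$, which we call the \emph{successor} of $(v,x,\tau)$. Note that $(v,x,\tau)$ is in turn the successor of $(v,y,\tau^*)$. If the core of $\tau-v$ is a figure-eight, then $x$ and $y$ lie on different cycles of it, so $a$ is the only colour that they share.

\begin{lemma}\label{lem:knot}
Let $(v,x,\tau)$ be a knot with colours $(a,d\,;b,b')$. Then $\tau-x$ is blocked, and its branch colours belong to $\{b,b'\}$. If $b$ is one of them, then:
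\begin{enumerate}[(i)]
\item $(x,v,\tau)$ is a knot with colours $(b,b'\,;a,d)$;
\item if $\tau'$ is obtained from $\tau$ by swapping the $\{b,d\}$-chain that starts at $x$, then all exits of $\tau'-v$ have the same class.
\end{enumerate}
\end{lemma}

\begin{proof}
The state $\tau-x$ is blocked by Lemma~\ref{lem:cross}(i). Suppose that it has a branch colour $c\notin\{b,b'\}$. By Lemma~\ref{lem:cross}(ii), its exit $\{d,c\}$ has the class of both exits $\{a,b\}$ and $\{a,b'\}$ of $\tau-v$, a contradiction.

Assume now that $b$ is a branch colour of $\tau-x$. By Lemma~\ref{lem:cross}(ii),
\[
[\tau-x,\{b,a\}]=[\tau-v,\{a,b\}]\quad\text{and}\quad[\tau-x,\{b,d\}]=[\tau-v,\{a,b'\}].
\]
These classes differ, which proves (i). In $\tau-x$, the swap in (ii) is that of the chain of the used end of colour $b$, which lies in the core. So $\tau'-x$ is extendable by Lemma~\ref{lem:exits}(i), and (ii) follows from Lemma~\ref{lem:cross}(i).
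\end{proof}

Call a core a \emph{triple} if it consists of three parallel edges.

\begin{lemma}\label{lem:shape}
The core of a twisted state is a figure-eight or a triple.
\end{lemma}

\begin{proof}
Let $\sigma$ be a state at $v$ that is twisted with respect to $b,b'$ and has two branch colours $a,a'$. By Lemma~\ref{lem:exits}(iii),
\begin{equation*}\tag{$*$}
[\sigma,\{a,b\}]=[\sigma,\{a',b'\}]\neq[\sigma,\{a,b'\}]=[\sigma,\{a',b\}].
\end{equation*}
So $\sigma$ is twisted at both. If the core is not a triple, we may assume that it has an edge $x$ with colours $a$ and $d\neq a'$. Take a corresponding knot $(v,x,\tau)$. By symmetry, assume that $b$ is a branch colour of $\tau-x$.

The exits $\{a,b'\}$ and $\{a',b'\}$ of $\sigma$ have different classes. By Lemma~\ref{lem:exits}(iii), both keep their classes when $\{b,d\}$-chains are swapped. This contradicts Lemma~\ref{lem:knot}(ii).
\end{proof}

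The exits of a figure-eight are particularly robust.

\begin{lemma}\label{lem:eight}
Let $\tau$ have gap $vx$, let $v$ miss $t$, and assume that $\tau-v$ is blocked and that its core is a figure-eight with branch colour $a$. Let $\tau'$ be obtained from $\tau$ by a Kempe change on two colours $c,c'\notin\{a,t\}$. Then $\{a,t\}$ is an exit of $\tau'-v$, with class $[\tau-v,\{a,t\}]$.
\end{lemma}

\begin{proof}
The core has four ends of colour $a$. Either two of them belong to the same $\{a,t\}$-chain, or they belong to four different chains. So by swapping one or two chains of $\tau-v$, we obtain a state $\rho$ in which exactly two of these ends have moved to $t$. In $\Gamma(\rho)$, the edges of the former core form one cycle or two disjoint cycles. We may direct these cycles as we like, and keep the used end of every other edge as in $\tau$. Each choice gives an extension of $\rho$.

Let $\rho'$ be obtained from $\tau'-v$ by the same $\{a,t\}$-swaps. It is $\{c,c'\}$-related to $\rho$, so by Lemma~\ref{lem:pair} it suffices to show that $\rho'$ is extendable.

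If at most one of $c,c'$ lies in the core, then $\rho$ has an extension that agrees with $\tau$ on the edges and half-edges coloured $c$ or $c'$. The Kempe change applies to this extension, and yields an extension of $\rho'$. If both lie in the core, then $\rho$ has two petals with respect to $\{c,c'\}$. Their extreme ends include the ends of colours $c$ and $c'$ that are used in $\tau$. These two ends still have different colours in $\tau'$, so $\rho'$ is extendable by Observation~\ref{obs:petals}.
\end{proof}

The next lemma prevents a twist from changing direction.

\begin{lemma}\label{lem:straight}
Let $(v,x,\tau)$ be a knot with colours $(a,d\,;b,b')$, whose successor $(v,y,\tau^*)$ has colours $(a,d^*;b,b')$ with $d^*\neq d$. If the core of $\tau-x$ is a figure-eight with branch colour $b$, then $b'$ is not a branch colour of $\tau^*-y$.
\end{lemma}

\begin{proof}
Suppose that it is. The $\{b',d^*\}$-chain that starts at $y$ is the same in $\tau$ and in $\tau^*$. Let $\tau'$ be obtained from $\tau$ by swapping it. By Lemma~\ref{lem:knot}(ii) applied to the successor, all exits of $\tau'-v$ have the same class.

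On the other hand, the exits $\{b,a\}$ and $\{b,d\}$ of $\tau-x$ have different classes by Lemma~\ref{lem:knot}(i). Neither contains $b'$ or $d^*$. By Lemma~\ref{lem:eight}, they are exits of $\tau'-x$, still with different classes. Hence $\tau'-x$ is blocked, and so is $\tau'-v$ by Lemma~\ref{lem:cross}(i).

In $\tau'$, the vertex $v$ still misses $b$, and $x$ still misses $a$ and $d$. Apply Lemma~\ref{lem:cross}(ii) with the roles of $v$ and $x$ exchanged. It shows that each of these two classes is the class of an exit of $\tau'-v$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:triple}
If $(v,x,\tau)$ is a knot and the core of $\tau-v$ is a triple, then so is the core of $\tau-x$.
\end{lemma}

\begin{proof}
Let the colours of the knot be $(a,a'\,;b,b')$, so that $a$ and $a'$ are the branch colours of $\tau-v$. Suppose that the core of $\tau-x$ is not a triple. By Lemmas~\ref{lem:knot} and~\ref{lem:shape}, we may assume that it is a figure-eight with branch colour $b$.

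We may also assume that the $\{a',b'\}$-chain of $\tau$ that starts at $x$ does not end at $v$. If it does, reverse the cycle formed by the other two edges of the triple. This changes the used end of colour $a'$, and it does not change $\Gamma(\tau-x)$, as $G$ is triangle-free.

Swapping this chain makes $v$ and $x$ both miss $b'$, so $\{a',b'\}$ is an exit of $\tau-x$. So is $\{a',b\}$, since $b$ is a branch colour. By Lemma~\ref{lem:cross}(ii) and $(*)$, these two exits have different classes.

Now $(x,v,\tau)$ is a knot with colours $(b,b'\,;a,a')$. Let $(x,z,\tau^*)$ be its successor, with colours $(b,c\,;a,a')$. As the core of $\tau-x$ is a figure-eight, $c\neq b'$. By Lemma~\ref{lem:exits}(iii), the exits $\{a',b\}$ and $\{a',b'\}$ of $\tau-x$ keep their classes when $\{a,c\}$-chains are swapped. So by Lemma~\ref{lem:knot}(ii), $a$ is not a branch colour of $\tau^*-z$.

The core of $\tau^*-z$ is therefore a figure-eight with branch colour $a'$. Apply Lemma~\ref{lem:straight} to $(x,z,\tau^*)$, whose successor is $(x,v,\tau)$. It shows that $a$ is not a branch colour of $\tau-v$, a contradiction.
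\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:notwist}]
Suppose that some state is twisted. By Lemma~\ref{lem:knot}, there is a knot $(v,x,\tau)$ with colours $(a,d\,;b,b')$ such that $b$ is a branch colour of $\tau-x$. Let $K$ be the $\{a,b\}$-chain of $\tau$ that starts at $x$.

We may assume that $K$ does not end at $v$. Indeed, by Lemma~\ref{lem:shape}, the colour $a$ lies on a cycle of $\Gamma(\tau-v)-x$. Reversing this cycle changes the used end of colour $a$, and does not change $\Gamma(\tau-x)$. Among all knots with these two properties, choose one with $K$ as short as possible.

By Lemma~\ref{lem:knot}(i), $(x,v,\tau)$ is a knot with colours $(b,b'\,;a,d)$. Let $(x,z,\tau^*)$ be its successor, with colours $(b,c\,;a,d)$. We claim that $a$ is a branch colour of $\tau^*-z$.
\begin{itemize}
\item Assume that the core of $\tau-x$ is a triple. By Lemma~\ref{lem:triple}, so is the core of $\tau^*-z$. Its branch colours are $a$ and $d$ by Lemma~\ref{lem:knot}.
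\item Otherwise, the core of $\tau-x$ is a figure-eight, so $c\neq b'$. By Lemmas~\ref{lem:shape} and~\ref{lem:triple}, the core of $\tau-v$ is a figure-eight too, with branch colour $a$. Lemma~\ref{lem:straight}, applied to $(x,v,\tau)$, shows that $d$ is not a branch colour of $\tau^*-z$. Hence $a$ is one, by Lemma~\ref{lem:knot}.
\end{itemize}

The edge $xz$ is the first edge of $K$, and $K$ avoids $v$. So the $\{a,b\}$-chain of $\tau^*$ that starts at $z$ is $K-x$. It does not end at $x$, and it is shorter than $K$. The knot $(x,z,\tau^*)$ contradicts our choice.
\end{proof}

\section{Mind the gap}\label{sec:gap}

Let $\sigma$ be an extendable or blocked state. By Proposition~\ref{prop:notwist}, all its exits have the same class, which we denote by $\cl{\sigma}$. It remains to show that this class is invariant under Kempe changes. We begin with the easy cases.

\begin{lemma}\label{lem:easy}
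Let $\sigma$ and $\sigma'$ be $P$-related states at $v$, each extendable or blocked. Then $\cl{\sigma}=\cl{\sigma'}$ in each of the following cases:
\begin{enumerate}[(i)]
\item one of the two states is extendable;
\item $\sigma$ is blocked, and $P$ contains some but not all of its tree colours;
\item $\sigma$ is blocked, $P$ contains none of its tree colours, and some branch colour is not in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Whenever $P$ is an exit of one state, it is an exit of both with the same class. This settles (i).

In case (ii), there are tree colours $t\in P$ and $t'\notin P$ from different trees. Write $P=\{t,d\}$, and let $a$ be a branch colour. If $d=a$, then $P$ is an exit. Otherwise, by Lemma~\ref{lem:exits}(iii), $\{a,t'\}$ is an exit of both states with the same class.

In case (iii), we may assume that $\sigma'$ is blocked. The trees of $\Gamma(\sigma)$ are also trees of $\Gamma(\sigma')$. Let $t$ be a colour in one of them, and let $a\notin P$ be a branch colour of $\sigma$. Swap $\{a,t\}$-chains of $\sigma$ to obtain an extendable state $\rho$, and let $\rho'$ be obtained from $\sigma'$ by the same swaps.

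The state $\sigma'$ extends to a colouring with a gap in which $v$ misses $t$. So $\rho'$ is extendable or blocked, by Observation~\ref{obs:basic}(ii). Now $\cl{\sigma}=\cl{\rho}=\cl{\rho'}$ by (i), and $\cl{\rho'}=\cl{\sigma'}$ by (ii) applied to $\sigma'$ and $\{a,t\}$.
\end{proof}

\begin{lemma}\label{lem:sides}
For every colouring $\tau$ with gap $vx$, we have $\cl{\tau-v}=\cl{\tau-x}$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:exits}(i) and~\ref{lem:cross}, the equality holds if one of the two states is extendable, or if $x$ misses a branch colour of $\tau-v$. We call this the \emph{direct case}, and assume that we are not in it.

Let $x$ miss $a$ and $a'$, let $k$ be a branch colour of $\tau-x$, and let $P=\{a,k\}$. The core of $\tau-x$ has at least three ends of colour $k$, so it has an unused one $(z,k)$ with $z\neq v$. Let $\tau'$ be obtained from $\tau$ by swapping the $P$-chain that starts at $z$. By Lemma~\ref{lem:exits}(i), $\tau'-x$ is extendable. Hence
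\[
\cl{\tau-x}=\cl{\tau'-x}=\cl{\tau'-v},
\]
and it suffices to show that $\cl{\tau'-v}=\cl{\tau-v}$.

The colour $a$ lies in the core of $\tau-v$ and is not a branch colour. So Lemma~\ref{lem:easy} applies, unless $\tau'-v$ is blocked and $k$ is the only branch colour of $\tau-v$. Assume that this is so. The core of $\tau-v$ is then a figure-eight. In $\tau$, follow the fans at $v$ from $a'$, from $a$ and from $k$ until each enters $k$. Let $y$, $y'$ and $y''$ be their respective last edges.

Shift the gap from $vx$ to $vy$ along the fan from $a'$. No colour of $P$ is moved, so this can be done in both $\tau$ and $\tau'$. We obtain $P$-related colourings $\pi$ and $\pi'$ with gap $vy$. In $\pi$, the vertex $y$ misses $k$ and a colour outside $P$. By Lemma~\ref{lem:easy}(i) or (ii), we have $\cl{\pi-y}=\cl{\pi'-y}$. By the direct case, $\cl{\pi-y}=\cl{\tau-v}$.

In $\tau$, the vertices $x,y,y',y''$ miss $a,k,k,k$, respectively. As $G$ is triangle-free, $z$ is none of these four vertices, so the swap changes at most one of these four colours. Hence the colour $c\in P$ that $y$ misses in $\tau'$ is also missed by one of $x,y',y''$. Counting also its used end, $c$ has degree at least three in the subgraph of $\Gamma(\tau'-v)$ formed by the edges of the former core.

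This subgraph has more edges than vertices, so it contains the core of $\tau'-v$. Its colours outside $P$ have degree two, and the degrees of the two colours of $P$ sum to six. If the other colour of $P$ has degree at least two, then $c$ keeps its degree in the core. If that colour has degree one, then $c$ has degree four in the core. In both cases $c$ is a branch colour of $\tau'-v$. The direct case now gives $\cl{\pi'-y}=\cl{\tau'-v}$, which completes the proof.
\end{proof}

For a colouring $\tau$ with gap $vx$, we can now write $\cl{\tau}$ for the common value of $\cl{\tau-v}$ and $\cl{\tau-x}$. A shift at $v$ does not change $\tau-v$, so $\cl{\tau}$ is invariant under shifts at either endpoint of the gap. We say that $\tau$ is \emph{open} if $\tau-v$ or $\tau-x$ is extendable. The next observation is Vizing's argument, phrased with shifts much as in~\cite{misragries}.

\begin{observation}\label{obs:open}
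Every colouring with a gap can be turned into an open one by a sequence of shifts.
\end{observation}

\begin{proof}
Let $\tau$ have gap $vx$, with $\tau-v$ blocked, and let $v$ miss $b$. The fan at $v$ from a colour missing at $x$ is a lasso, with junction $a$. After shifting along it, we may assume that $x$ misses $a$.

Suppose that the $\{a,b\}$-chain from $x$ ends at $v$. Then $(x,a)$ and the used end of colour $a$ belong to the same chain of $\tau-v$. Shift once around the cycle of the lasso. The end $(x,a)$ is now the used one, and the gap is at the third junction end, which belongs to another chain.

So we may assume that the $\{a,b\}$-chain from $x$ does not end at $v$. Shifting the colour of its first edge to the gap yields the same situation with a shorter chain. When the chain is empty or is a single half-edge, the colouring is open.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift} and Theorem~\ref{th:main}]
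Let $\tau$ and $\tau'$ be $P$-related colourings with gap $vx$. We prove that $\cl{\tau}=\cl{\tau'}$, by induction on the number of shifts needed to make $\tau$ open.

If $\tau$ is open, Lemma~\ref{lem:easy}(i) applies, so assume that it is not. If $v$ or $x$ misses exactly one colour of $P$, then Lemma~\ref{lem:easy}(ii) applies at that vertex. We may thus assume that each of them misses both colours of $P$ or neither, in $\tau$ and hence in $\tau'$.

Consider the first shift of a shortest sequence that makes $\tau$ open. Say that it moves a colour $c$ from $vy$ to $vx$. If $c\notin P$, the same shift applies to $\tau'$. If $c\in P$, then $x$ misses both colours of $P$, so in $\tau'$ we can also move the colour of $vy$ to $vx$. In both cases we obtain two $P$-related colourings with gap $vy$. Since shifts preserve the class, we conclude by induction.

Finally, let $\varphi$ and $\psi$ be colourings of $G$ whose restrictions to $G-e$ are Kempe-equivalent. By the above, these restrictions are assigned the same class. The class assigned to the restriction of $\varphi$ is the class of $\varphi$, and likewise for $\psi$. So $\varphi$ and $\psi$ are Kempe-equivalent. This proves Proposition~\ref{prop:lift}, and Theorem~\ref{th:main} follows by induction on the number of edges.
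\end{proof}

\section{Conclusion}

Earlier proofs steer a colouring towards a target, one colour class at a time, and need a spare colour to do so. The present proof has no target. It shows that the choices left open by Vizing's algorithm have no effect on the Kempe class of the output, and this is why it applies to optimal colourings. In return, it gives no polynomial bound on the number of Kempe changes, since each step of the induction may multiply that number.

The absence of triangles is used only to ensure that the two endpoints of an edge have no common neighbour, so that their fans do not compete for a missing colour. This competition is a real obstruction in odd cliques. We expect that it is not one in any other connected graph, which would give a full answer to Question~\ref{qu:mohar} outside cliques.

\begin{conjecture}
If a connected simple graph $G$ is not a complete graph of odd order, then all its $(\Delta(G)+1)$-edge-colourings are Kempe-equivalent.
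\end{conjecture}

A natural first test is an odd clique minus one edge.

\end{document}
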